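\documentclass[prb,aps,amsmath,amssymb,twocolumn]{revtex4}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{Heat conductance and the logarithmic lightcone in many-body localized systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Chandran and Abanin derived a logarithmic lightcone from quasi-local integrals of motion. We replace this hypothesis by a transport condition that is both necessary and sufficient. In every nearest-neighbor spin chain, the infinite-temperature out-of-time-order commutator across a segment is at most $9t^2\sqrt G$, where $G$ is the Green--Kubo heat conductance of the segment. Together with a converse, this shows that the lightcone is logarithmic if and only if the low-frequency conductance is exponentially small. A similar finite-volume criterion holds in operator norm. We also prove that the lightcone is polylogarithmic whenever the energy current, averaged over a time $T$, is at most $T^{-2-\delta}$ in operator norm, and that the exponent $2$ cannot be lowered. As consequences we obtain (i) a vanishing heat current from the lightcone alone, (ii) a checkable certificate for classical simulation, (iii) logarithmic entanglement growth under weaker assumptions, and (iv) quasi-locality of the integrals of motion from a condition with no spatial content.
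\end{abstract}

\maketitle

\section{Introduction}

Many-body localization (MBL) was first proposed as a statement about transport: a disordered interacting system can remain an insulator at positive energy density~\cite{Gornyi,Basko}. It later came to be described by quasi-local integrals of motion~\cite{Serbyn,Huse,Chandran}. Kim, Chandran and Abanin (KCA)~\cite{KCA} turned this description into a bound on the spreading of information. They assumed that the infinite-time averages $\tilde h_j$ of the local energies decay exponentially in space, and proved that the mean commutator of two observables a distance $x$ apart is at most $cte^{-x/2\xi}$.

Subsequent work has refined the hypothesis while keeping its character. Nachtergaele and Reschke~\cite{NR} derived propagation bounds from integrals of motion, and proved a converse when the bound is uniform in time, which excludes a growing lightcone. De Roeck et al.~\cite{DGHP} bounded the heat current by constructing integrals of motion in rare regions. Most recently, quasi-local diagonalization has been proved under Imbrie's assumption of limited level attraction~\cite{Imbrie,DHH,Borgnia}, and unconditionally for chains with very weak links~\cite{Borgnia}. Borgnia et al.~\cite{Borgnia} also introduced a hierarchy of conditions on the integrals of motion, from which they deduce bounded energy transport, a logarithmic lightcone and slow entanglement growth.

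In these works, slow transport and slow scrambling are separate consequences of a common cause. One may ask whether the cause is needed. Does a heat insulator necessarily have a logarithmic lightcone? This is not obvious, because conductance is a two-point function of one conserved quantity, whereas the lightcone constrains all operators, including those that spread by dephasing alone. We show that the answer is yes, and that the converse holds as well. To our knowledge, neither direction was known without assuming integrals of motion.

The key result is a Lieb--Robinson bound~\cite{LR} in which the conductance of a segment takes the place of its length (Theorem~1). It holds for each Hamiltonian separately, with no assumption on disorder or level statistics. Combined with a reverse inequality, it characterizes the logarithmic lightcone (Theorem~2). The resulting condition is implied by that of KCA and is strictly weaker.

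We then ask how slow energy transport has to be before it confines information. A power law in time turns out to be enough. If the time-averaged current decays faster than $T^{-2}$, the lightcone is polylogarithmic, while no smaller exponent suffices (Theorem~3). The threshold is the scale $\hbar/T^2$ of Pendry's limit~\cite{Pendry}, by which a free channel carries information at a rate bounded by the square root of its energy current.

We do not prove that any particular interacting model is an insulator. Our results say what follows from that property, and what is equivalent to it.

Section~\ref{sec:def} defines the conductance and compares our condition with the earlier ones. Section~\ref{sec:cone} states the lightcone theorems, and Section~\ref{sec:impl} draws their consequences. The longer derivations are in the Appendices.

\section{Conductance and residual current}\label{sec:def}

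Each site $j\in\mathbb Z$ carries a $d$-dimensional Hilbert space. The term $h_j$ is Hermitian, acts on sites $j$ and $j+1$, satisfies $\|h_j\|\le1$, and may be random. Finite-range models take this form after grouping sites. A chain is a finite interval $\Lambda$, with Hamiltonian $H=H_\Lambda$ equal to the sum of the terms inside $\Lambda$. We write $O(t)=e^{iHt}Oe^{-iHt}$. The positive constants $C,c$ may change from line to line, but never depend on intervals or times.

We use the operator norm $\|Y\|=\|Y\|_\infty$ and the Frobenius norm $\|Y\|_2=(\mathrm{tr}\,Y^\dagger Y)^{1/2}$, where $\mathrm{tr}$ is the normalized trace. The index $p$ stands for $2$ or $\infty$. Hermitian operators form a real Hilbert space with $\langle X,Y\rangle=\mathrm{tr}\,XY$. An operator on $n$ sites obeys $\|Y\|_2\le\|Y\|\le d^{n/2}\|Y\|_2$.

Let $E_S$ be the normalized partial trace over a set $S$ of sites, tensored with the identity on $S$, and let $P_j=\mathrm{id}-E_{\{j\}}$. Since $E_SY$ is the average of $UYU^\dagger$ over the generalized Pauli operators $U$ on $S$,
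\begin{equation}\label{twirl}
\|Y-E_SY\|_p\le\mathrm{avg}_U\|[U,Y]\|_p .
\end{equation}
The energy to the left of site $x$, and the current through $x$, are
\begin{equation}
L_x=\sum_{j<x}h_j,\qquad J_x=i[H,L_x]=i[h_x,h_{x-1}] .
\end{equation}
The current acts on three sites, and $\|J_x\|\le2$.

Take an interval $W$, relabeled as $\{1,\dots,n\}$ with $n\ge3$, and let $x=\lceil n/2\rceil$. We regard $W$ as a wire and attach infinite-temperature baths to its ends. Observables then evolve under
\begin{equation}
\cL Y=i[H_W,Y]-P_1Y-P_nY .
\end{equation}
The Green--Kubo conductance, with low-frequency cutoff $\eta>0$, is
\begin{equation}
G_\eta(W)=\int_0^\infty e^{-\eta t}\langle J_x,e^{t\cL}J_x\rangle\,dt .
\end{equation}
The limit $G_0$ exists. It is the steady heat current per unit difference of inverse temperatures, in linear response (Appendix~\ref{app:2}). Boundary driving of this type is a standard numerical probe of disordered chains~\cite{Znidaric}. We set
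\begin{equation}
G(W)=\inf_{0<\eta\le1}G_\eta(W)\le G_0(W),
\end{equation}
and note that $0\le G\le G_1\le\|J_x\|_2^2\le4$.

\begin{defi}
A distribution of the terms $h_j$ is insulating if $\E\,G(W)\le Ce^{-c|W|}$ for every interval $W$.
\end{defi}

A second quantity will connect transport to information. Adding an operator $Q$ to $L_x$ changes the current by a time derivative, which transports nothing in the long run. For $W=\{1,\dots,n\}$, $n\ge1$, the \emph{residual current} is what cannot be removed in this way:
\begin{equation}\label{kappa}
\kappa_p(W)=\min_Q\|[H,L_x+Q]\|_p .
\end{equation}
Here $Q$ is Hermitian and supported on $W$, and the chain extends beyond $W$ on both sides. A related minimization defines the slowest local operators of Ref.~\cite{slowest}. The value of $\kappa_p(W)$ is the same for every $x\in W$, and it depends only on $h_0,\dots,h_n$. It is at most $2$, and it cannot increase when $W$ is enlarged.

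Both quantities can be estimated from a trial splitting of the wire.

\begin{prop}\label{prop:trial}
Let $H_W=K+K'$ with $K,K'$ Hermitian on $W$, and put $\varepsilon_p=\|P_nK\|_p+\|P_1K'\|_p$. Then
\begin{align}
\kappa_p(W)&\le\|[K,K']\|_p+2\varepsilon_p,\\
G_\eta(W)&\le\varepsilon_2^2+\eta\|K-L_x\|_2^2+\eta^{-1}\|[K,K']\|_2^2 ,
\end{align}
where $L_x$ refers to $H_W$.
\end{prop}

The proof is in Appendix~\ref{app:2}. If $K$ is conserved, it gives $\kappa_p\le2\varepsilon_p$ and $G_0\le\varepsilon_2^2$.

The condition of KCA is that, in chains of every length,
\begin{equation}\label{kca}
\E\|[\tilde h_j,O]\|\le e^{-r/\xi}\|O\|
\end{equation}
for $O$ supported at distance $r$ from $j$. The $\tilde h_j$ are conserved and sum to the Hamiltonian. Taking $K=\sum_{j<x}\tilde h_j$ and using Eq.~(\ref{twirl}), we find
\begin{equation}\label{kcaG}
\E\,\kappa_\infty(W)+\E\sqrt{G_0(W)}\le Ce^{-n/2\xi}.
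\end{equation}
Thus Eq.~(\ref{kca}) implies Definition~1. For this implication, it suffices to have Eq.~(\ref{kca}) for single-site $O$, with the commutator measured in Frobenius norm.

\subsection{Noninteracting case}

The reverse implication fails, even without interactions. Take
\[
h_j=g(\sigma^+_j\sigma^-_{j+1}+\mathrm{h.c.})+\tfrac14(w_j\sigma^z_j+w_{j+1}\sigma^z_{j+1}),
\]
with $g>0$ small. Let the fields $w_j$, $j\ge0$, be independent and uniform on $[-1,1]$, and set $w_{-j}=w_j$.

On an interval within either half-line, this is a strongly disordered XX chain. Its one-particle dynamics is exponentially localized~\cite{AW}, so mean commutators decay exponentially with distance, uniformly in time~\cite{HSS}. Averaging over time gives Eq.~(\ref{kca}) on such intervals, up to a constant prefactor. Every $W$ has about half of its sites in one half-line, so $\E\kappa_\infty(W)\le Ce^{-c|W|}$. By Theorem~2 below, the model is insulating and has a logarithmic lightcone in operator norm.

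Now consider the chain $\{-N,\dots,N\}$. Its one-particle spectrum is simple, so each orbital is even or odd under reflection. The time average of a quadratic operator is its diagonal part in these orbitals. Hence $\tilde h_j=\tilde h_{-j-1}$ and $H=2\sum_{j\ge0}\tilde h_j$. Equation~(\ref{kca}) would force $\E\|[H,\sigma^x_{-N}]\|\to0$, but this quantity is a positive constant. So Eq.~(\ref{kca}) fails for every $\xi$. A resonance between distant points spoils the integrals of motion without opening a channel for transport.

\subsection{Interacting case}\label{sec:lbits}

In interacting chains, rare regions may dominate disorder averages. Borgnia et al.~\cite{Borgnia} therefore allow random prefactors. Their $L_k$-LIOM condition provides a complete set of commuting conserved spins $\tau_i$. Each can be approximated within distance $r$ of site $i$ up to an error $C_ie^{-r/\xi}$, and $\Prob(C_i>M)\le C/\log^k(1+M)$. We check that for $k>1$ this makes the \emph{typical} conductance exponentially small.

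Let $\Pi_iY=(Y+\tau_iY\tau_i)/2$ and $\Pi=\Pi_1\cdots\Pi_n$. The operators $\Pi h_j$ are conserved and sum to $H_W$. The maps $\Pi_i$ are commuting contractions, and they satisfy
\begin{align*}
\|\Pi_iY-Y\|&=\tfrac12\|[\tau_i,Y]\|,\\
\|[\Pi_iY,O]\|&\le\|[Y,O]\|+\|Y\|\,\|[\tau_i,O]\| .
\end{align*}
For $j<x$ and $O$ of unit norm on site $n$, it follows that
\[
\|[\Pi h_j,O]\|\le\sum_{i>3n/4}\|[\tau_i,h_j]\|+\sum_{i\le3n/4}\|[\tau_i,O]\| .
\]
The same holds with left and right exchanged. With $K=\sum_{j<x}\Pi h_j$, we get $\varepsilon_\infty\le Cn\,e^{-n/4\xi}\max_iC_i$. The probability that $\max_iC_i>e^{n/8\xi}$ is $O(n^{1-k})$. So for $k>1$,
\begin{equation}\label{lbit}
\Prob\big(\kappa_\infty(W)+G_0(W)\le e^{-c|W|}\big)\to1
\end{equation}
as $|W|\to\infty$.

\section{Logarithmic lightcone}\label{sec:cone}

We measure the information that crosses $W$ in time $t$ by
\begin{equation}
F_p(W,t)=\sup\|[O_A(t),O_B]\|_p .
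\end{equation}
The supremum is over all operators of unit operator norm, with $O_A$ supported to the left of $W$ and $O_B$ to the right. Thus $F_2$ is the largest out-of-time-order commutator at infinite temperature, and $F_\infty$ is the Lieb--Robinson commutator.

\begin{thm}
For every chain and every interval $W$ in its interior,
\begin{equation}\label{main1}
F_p(W,t)\le2t^2\kappa_p(W).
\end{equation}
If $n=|W|\ge3$, then $\kappa_2\le\sqrt{19\,G}$ and $\kappa_\infty\le\sqrt{19\,d^nG}$. In particular,
\begin{equation}\label{main2}
F_2(W,t)\le9t^2\sqrt{G(W)} .
\end{equation}
\end{thm}

The derivation is in Appendix~\ref{app:1}. The proof of KCA uses an exactly conserved left energy, whose tails must be assumed small. We use instead a left energy that is exactly local and only approximately conserved. The open wire supplies such an operator: it is essentially the solution of the linear-response equation, and the conductance measures how far it is from being conserved.

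Equation~(\ref{main2}) says that information needs a time of order $G^{-1/4}$ to cross the wire. This exponent is optimal. For three sites of an XX chain with coupling $w$, we have $G\le4w^4$, while $F_2$ reaches a fixed positive value at a time of order $1/w$. Under the stronger hypothesis (\ref{kca}), Eqs.~(\ref{kcaG}) and (\ref{main1}) give the spatial rate $1/2\xi$ of KCA, with $t^2$ in place of $t$. Their linear dependence is the conserved case of Lemma~\ref{lem:basic}.

The next theorem shows that Definition~1 cannot be weakened.

\begin{thm}
For any distribution of the terms $h_j$, and $p=2$, the following are equivalent.

(a) For some $a\ge0$, every chain and all nonrandom single-site operators of unit norm satisfy
\[
\E\|[O_i(t),O_j]\|_p\le C(1+|t|)^ae^{-c|i-j|}.
\]

(b) $\E\,\kappa_p(W)\le Ce^{-c|W|}$ for every $W$.

(c) $\E\,F_p(W,t)\le C|t|e^{-c|W|}$ for every chain and every $W$ in its interior.

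(d) The distribution is insulating.

For $p=\infty$, statements (a)--(c) are equivalent. They imply (d), and they follow from $\E\,G(W)\le Cd^{-|W|}e^{-c|W|}$.
\end{thm}

The derivation is in Appendix~\ref{app:2}. Statement (c) has the form of the KCA bound, with the supremum over operators now inside the average. The scale $d^{-|W|}$ is that of the many-body level spacing, which also appears in avalanche criteria~\cite{Morningstar,Sels}.

For independent disorder, a fixed fraction of good samples is enough. The reason is the usual Griffiths argument~\cite{NR,DGHP}: one good segment blocks the whole wire.

\begin{cor}\label{cor:typ}
Let the $h_j$ be independent. Suppose that $\Prob(\kappa_p(W)\le e^{-c|W|})\ge q>0$ for all sufficiently long $W$. Then, for $n=|W|$ and $t\ge2$,
\begin{equation}\label{typ}
\E\min\{1,t^2\kappa_p(W)\}\le C\exp\Big(-\frac{c'n}{\log t+\sqrt n}\Big),
\end{equation}
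with $c'>0$, and $\E F_p(W,t)$ is at most twice this bound.
\end{cor}

\begin{proof}
Choose $\ell=O(\log t+\sqrt n)$ so large that the hypothesis applies at length $\ell$ and $t^2e^{-c\ell}\le e^{-\sqrt n}$. The interval $W$ contains $k=\lfloor(n+1)/(\ell+1)\rfloor$ intervals of length $\ell$, separated by single sites. Their residual currents are independent, and each is at least $\kappa_p(W)$. The left side of Eq.~(\ref{typ}) is therefore at most $e^{-\sqrt n}+(1-q)^k$.
\end{proof}

At any fixed accuracy, the front again lies at distance $O(\log t)$. By Theorem~1, the hypothesis holds for $p=2$ whenever the median conductance is exponentially small.

So far we have assumed decay in \emph{space}. We now replace it by decay in \emph{time}. Define
\begin{equation}
\cI_x(T)=\inf_\nu\Big\|\int J_x(t)\,d\nu(t)\Big\| ,
\end{equation}
where $\nu$ runs over probability measures on $[-T,T]$. This is the largest time-averaged current that any initial state can drive through $x$, for the best averaging window.

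\begin{thm}
For $\delta>0$ and $0<q\le1$ there is $\theta=\theta(\delta,q)>0$, with $\theta\to1$ as $\delta\to\infty$, such that the following hold. The constants depend only on $\delta$, $q$ and $T_*$.

(i) If a chain satisfies $\cI_x(T)\le T^{-2-\delta}$ for all $x$ and all $T\ge T_*$, then, with $\theta=\theta(\delta,1)$,
\[
F_\infty(W,t)\le Ct^2\exp(-c|W|^\theta).
\]

(ii) Let the $h_j$ be i.i.d. Suppose that for each $T\ge T_*$ there are arbitrarily long chains $\{-N,\dots,N\}$ in which $\Prob(\cI_0(T)\le T^{-2-\delta})\ge q$. Then, for all sufficiently long $W$,
\[
\Prob\big(\kappa_\infty(W)\le2\exp(-c|W|^\theta)\big)\ge q/2 .
\]
Moreover, $\E\,\kappa_\infty(W)\le C\exp(-c|W|^{\theta/(1+\theta)})$ for all $W$.
\end{thm}

By Eq.~(\ref{main1}), information then travels a distance of at most $O((\log t)^{1/\theta})$ in a typical sample. The proof, in Appendix~\ref{app:3}, is an induction on scales. A lightcone valid up to time $T$ lets us truncate the time-averaged left energy. The truncated operator has residual current $T^{-2-\delta}$, so it extends the lightcone to time $T^{1+\delta/2}$. We also show there that the hypothesis of (ii) holds in sufficiently strong insulators with limited level attraction.

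The exponent $2$ is sharp. Fix $0<\epsilon\le1$, and take the perfect-transfer chain~\cite{Christandl} on $\ell$ sites,
\[
h_j=\frac w2\sqrt{j(\ell-j)}\,(\sigma^+_j\sigma^-_{j+1}+\mathrm{h.c.}),\qquad w=\ell^{-2/\epsilon}.
\]
Its one-particle Hamiltonian is $wS^x$ for spin $(\ell-1)/2$. Hence $L_x(t)$ has period $2\pi/w$, and $\cI_x(T)=0$ for $T\ge\pi/w$. For smaller $T$,
\[
\cI_x(T)\le\|J_x\|\le w^2\ell^2/8=w^{2-\epsilon}/8\le2T^{-2+\epsilon}.
\]
Nevertheless $\sigma^z_1(t)=\sigma^z_\ell$ at $t=\pi/w$. A signal is thus transmitted perfectly along $\ell=(t/\pi)^{\epsilon/2}$ sites, and $\ell$ is arbitrary. These chains also satisfy $\|L_x(t)-L_x\|\le1$ at all times. Bounded energy transport, in the sense of Ref.~\cite{Borgnia}, is therefore not enough to give a polylogarithmic lightcone.

\section{Implications}\label{sec:impl}

We now revisit the three applications considered by KCA, and then return to their hypothesis. We use the Trotter estimate
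\begin{equation}\label{trotter}
\|e^{-i(K+K')t}-e^{-iK't}e^{-iKt}\|_p\le\tfrac12t^2\|[K,K']\|_p .
\end{equation}
It holds because the derivative of $e^{i(K+K')t}e^{-iK't}e^{-iKt}$ has norm $\|[K,e^{-iK't}]\|_p\le|t|\,\|[K,K']\|_p$.

\subsection{Absence of transport}

KCA left open whether their lightcone forces the conductivity to vanish. For energy, it does. Keep the terms $h_0,\dots,h_n$, and attach arbitrary finite-dimensional baths to sites $0$ and $n+1$. Let $Q$ be a minimizer in Eq.~(\ref{kappa}) for $p=\infty$. Then $J_x$ differs from $-i[H_{\rm tot},Q]$ by an operator of norm $\kappa_\infty(W)$. In every initial state,
\begin{equation}
\Big|\frac1T\int_0^T\langle J_x(t)\rangle\,dt\Big|\le\kappa_\infty(W)+\frac{2\|Q\|}T ,
\end{equation}
and $Q$ does not depend on the baths. By Theorem~2, an operator-norm lightcone therefore makes the mean long-time heat current exponentially small, uniformly over baths and temperatures. A bound of this type was derived in Ref.~\cite{DGHP} from a quasi-local diagonalization. Here the lightcone is the only input.

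\subsection{Efficient simulation of the dynamics}

KCA also asked for an efficiently checkable condition that justifies truncating the dynamics. The residual current is such a condition.

Let $O$ have unit norm and act on site $0$. Choose Hermitian trial operators $Q_\pm$ on $W_\pm=\{\pm1,\dots,\pm n\}$. Put $K_\pm=L_{\pm1}+Q_\pm$ and $r_\pm=\|[H,K_\pm]\|$. The operator $H'=K_+-K_-$ acts on $2n+1$ sites, and $H-H'$ commutes with $O$. Equation~(\ref{trotter}) gives, for all $t$,
\begin{equation}
\|O(t)-e^{iH't}Oe^{-iH't}\|\le t^2(r_++r_-).
\end{equation}
Minimizing $r_\pm$ is a semidefinite program of size $d^{O(n)}$, and any trial operator can be checked at the same cost. Under statement (b) of Theorem~2 with $p=\infty$, accuracy $\epsilon$ is reached with high probability at $n=O(\log(t/\epsilon))$. The cost is then polynomial in $t/\epsilon$. The error bound is certified for the sample at hand, and by Theorem~2 certificates are available whenever there is a logarithmic lightcone in operator norm.

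\subsection{Slow growth of entanglement entropy}

Let $S(t)$ be the entanglement entropy between sites $\le0$ and sites $\ge1$, after a quench from a product state $\psi$. Write $W_n=\{1,\dots,n\}$. We claim that
\begin{equation}\label{ent}
S(t)\le\log2+\log(2d)\Big(1+\sum_{n\ge1}\min\{1,t^2\kappa_p(W_n)\}\Big).
\end{equation}
For $p=\infty$ this holds for every product state. For $p=2$ it holds on average over any product basis.

To see this, let $K=L_x+Q$ be optimal for $W_n$, and let $K'=H-K$. The first acts on sites $\le n$ and the second on sites $\ge1$. So $e^{-iK't}e^{-iKt}\psi$ has Schmidt rank at most $d^n$ across the cut. Let $u_n$ be the weight of $e^{-iHt}\psi$ outside its $d^n$ largest Schmidt coefficients. The Eckart--Young theorem and Eq.~(\ref{trotter}) give $u_n\le\min\{1,t^2\kappa_p(W_n)\}$, on average if $p=2$. If $W_n$ reaches the end of the chain, then $u_n=0$.

Now draw a Schmidt index $i$, in decreasing order of weight, with its Schmidt probability. The variable $M=\lceil\log_di\rceil$ has mean $\bar M=\sum_{n\ge0}u_n$. Comparison with the distribution $2^{-M-1}$ shows that its entropy is at most $(\bar M+1)\log2$. The conditional entropy of $i$ is at most $\bar M\log d$. This proves Eq.~(\ref{ent}).

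Summing either the bound in Theorem~2(b) or Eq.~(\ref{typ}) over $n$, we obtain
\begin{equation}
\E\,S(t)\le C\log t,\qquad t\ge2 .
\end{equation}
In particular, every insulator in the sense of Definition~1 has at most logarithmic entanglement growth from random product-basis states.

For i.i.d.\ nearest-neighbor terms, Eq.~(\ref{lbit}) shows that the $L_k$-LIOM condition with $k>1$ gives this bound for all product states. Corollary~I.7 of Ref.~\cite{Borgnia}, which does not assume independent terms, requires $k>2$.

\subsection{Locality of the integrals of motion}

Finally, a stretched-exponential form of Eq.~(\ref{kca}) follows from the rate at which the time averages converge. Fix probability measures $\nu_T$ on $[-T,T]$, and put
\[
Y_x(T)=\int L_x(t)\,d\nu_T(t)-\sum_{j<x}\tilde h_j .
\]

\begin{cor}
Let the $h_j$ be i.i.d. Suppose that for some $s\in(0,1]$ and $\delta>0$,
\[
\E\|Y_x(T)\|^s\le CT^{-s(1+\delta)}
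\]
for all chains, all $x$ and all $T\ge1$. Then there is $\theta'>0$ such that $\E\|[\tilde h_j,O]\|\le Ce^{-cr^{\theta'}}\|O\|$ whenever $O$ is supported at distance $r$ from $j$.
\end{cor}

\begin{proof}
We have $i[H,Y_x(T)]=\int J_x(t)\,d\nu_T(t)$. A further uniform average over $[-T,T]$ gives $\cI_x(2T)\le\|Y_x(T)\|/T$. By Markov's inequality, Theorem~3(ii) applies with $\delta/4$ in place of $\delta$. Hence $\E\kappa_\infty(W)\le C\exp(-c|W|^{\theta'})$ for some $\theta'>0$.

The operator $\tilde h_j$ differs from the $\nu_T$-average of $h_j(t)$ by $Y_{j+1}(T)-Y_j(T)$. This difference has norm at most $2$, so its mean norm is at most $CT^{-s(1+\delta)}$. Apply Eqs.~(\ref{twirl}) and (\ref{main1}) on each side of $j$. For $\|O\|=1$, this gives
\[
\E\|[\tilde h_j,O]\|\le CT^2e^{-cr^{\theta'}}+CT^{-s(1+\delta)} .
\]
Now choose $T=\exp(cr^{\theta'}/3)$.
\end{proof}

\section{Discussion}

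We have shown that an exponentially small heat conductance and a logarithmic lightcone are the same property of a spin chain. Integrals of motion are one way to establish it, but they are not required. A measurement of the two-point function of the energy current thus bounds the spreading of every operator.

Equations~(\ref{main1}) and (\ref{main2}) do not involve the local dimension. They therefore apply to higher-dimensional lattices as well. One treats each shell around a region as a single site, and measures energy in units of the largest coupling between shells.

Several questions remain. The sufficient condition may be imposed on the dc conductance $G_0$, but our converse controls $G_\eta$ only at an exponentially small frequency, and we do not know whether it extends to $\eta=0$. We also do not know whether $\theta=1$ can be reached in Theorem~3, or what happens exactly at $\cI_x(T)\sim T^{-2}$.

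The central open problem is still to prove localization for the random-field XXZ chain without an assumption on level statistics. For a polylogarithmic lightcone, Theorem~3 reduces this to a power-law estimate on a single time-averaged operator, which needs to hold only with a fixed positive probability.

\appendix

\section{Derivation of Theorem 1}\label{app:1}

The following lemma extends Lemma~2 of KCA to operators that are not conserved. Throughout, $t\ge0$. Negative times follow by replacing $H$ with $-H$.

\begin{lem}\label{lem:basic}
Let $H=K+K'$ with $K$ Hermitian, and let $X=i[H,K]$. If $O_A$ and $O_B$ commute and have unit norm, then
\begin{multline}\label{basic}
\|[O_A(t),O_B]\|_p\le2t\big(\|[K',O_A]\|_p+\|[K,O_B]\|_p\big)\\
+2\int_0^t\!ds\int_0^s\!du\,\|[X(u),O_B]\|_p .
\end{multline}
\end{lem}

\begin{proof}
Let $f(t)=[O_A(t),O_B]$, so that $f(0)=0$. The Jacobi identity gives
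\begin{multline*}
f'(t)=i[K(t),f(t)]-i[O_A(t),[K(t),O_B]]\\
+i[[K',O_A](t),O_B].
\end{multline*}
The first term generates a unitary conjugation, which preserves both norms. Hence
\[
\|f(t)\|_p\le2\int_0^t\big(\|[K(s),O_B]\|_p+\|[K',O_A]\|_p\big)ds .
\]
Now insert $K(s)=K+\int_0^sX(u)\,du$.
\end{proof}

Take $K=L_x+Q$, with $Q$ a minimizer in Eq.~(\ref{kappa}). Then $K$ commutes with every operator to the right of $W$, and $K'$ with every operator to its left. Only the integral in Eq.~(\ref{basic}) survives. Its integrand is at most $2\kappa_p(W)$, which proves Eq.~(\ref{main1}).

It remains to compare $\kappa_p$ with $G$. Fix $0<\eta\le1$, and set
\[
D=\eta+P_1+P_n,\qquad Q_\eta=(\eta-\cL)^{-1}J_x .
\]
The map $i[H_W,\cdot]$ is antisymmetric, and $P_1,P_n$ are orthogonal projections. So the inverse exists, and $Q_\eta$ is a Hermitian operator on $W$ with
\begin{equation}\label{Qeq}
J_x+i[H_W,Q_\eta]=DQ_\eta .
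\end{equation}
Since $G_\eta=\langle J_x,Q_\eta\rangle$, the inner product of Eq.~(\ref{Qeq}) with $Q_\eta$ gives
\begin{equation}\label{Gform}
G_\eta=\eta\|Q_\eta\|_2^2+\|P_1Q_\eta\|_2^2+\|P_nQ_\eta\|_2^2 .
\end{equation}
In the full chain, only $h_0$ and $h_n$ contribute additional commutators. They act on $W$ only through its end sites, so
\[
i[H,L_x+Q_\eta]=DQ_\eta+i[h_0,P_1Q_\eta]+i[h_n,P_nQ_\eta].
\]
Therefore
\[
\kappa_p(W)\le\eta\|Q_\eta\|_p+3\|P_1Q_\eta\|_p+3\|P_nQ_\eta\|_p .
\]
For $p=2$, the Cauchy--Schwarz inequality and Eq.~(\ref{Gform}) bound the right side by $\sqrt{(\eta+18)G_\eta}$. For $p=\infty$, the three operators act on $n$ sites, which costs a factor $d^{n/2}$. Taking the infimum over $\eta$, and using $2\sqrt{19}<9$, completes the proof.

\section{Derivation of Proposition 1 and Theorem 2}\label{app:2}

\emph{Proof of Proposition~\ref{prop:trial}.} Put $Q=K-L_x$ and $X=i[H_W,K]=J_x+i[H_W,Q]$. Because $1<x<n$, we have $P_nQ=P_nK$ and $P_1Q=-P_1K'$. In a longer chain,
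\[
i[H,L_x+Q]=X+i[h_0,P_1Q]+i[h_n,P_nQ],
\]
which gives the bound on $\kappa_p$.

For the conductance we use a standard variational estimate for nonreversible generators~\cite{KLO}. Let $Z=Q_\eta-Q$. Antisymmetry gives $\langle Q,J_x\rangle=\langle Q,X\rangle$. Together with Eq.~(\ref{Qeq}), it also gives
\begin{align*}
G_\eta&=\langle X,Q_\eta\rangle+\langle Q,i[H_W,Q_\eta]\rangle\\
&=\langle X,Z\rangle+\langle Q,DQ_\eta\rangle .
\end{align*}
By Eq.~(\ref{Gform}), $2\langle Q,DQ_\eta\rangle=G_\eta+\langle Q,DQ\rangle-\langle Z,DZ\rangle$. Since $D\ge\eta$,
\begin{align*}
G_\eta&=\langle Q,DQ\rangle+2\langle X,Z\rangle-\langle Z,DZ\rangle\\
&\le\langle Q,DQ\rangle+\eta^{-1}\|X\|_2^2 .
\end{align*}
Finally, $\langle Q,DQ\rangle\le\eta\|Q\|_2^2+\varepsilon_2^2$. \qed

\emph{Proof of Theorem 2.} Intervals of bounded length can be absorbed into the constants.

Theorem~1 and Jensen's inequality give (d)$\Rightarrow$(b) for $p=2$, as well as the stated sufficient condition for $p=\infty$. Since $F_p\le\min\{2,2t^2\kappa_p\}\le2|t|\sqrt{\kappa_p}$, statement (b) implies (c). Statement (c) contains (a).

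Now assume (a), and apply it to the isolated chain $W$. For $T\ge1$, let
\[
K=\frac1T\int_0^TL_x(t)\,dt,\qquad K'=H_W-K .
\]
We have $\|L_x\|\le n/2$ and $i[H_W,K]=(L_x(T)-L_x)/T$. Hence $\|K-L_x\|\le n$ and $\|[K,K']\|\le n/T$. Proposition~\ref{prop:trial}, with $\eta=1/T$, yields
\begin{equation}\label{converse}
\kappa_p(W)\le\frac nT+2\varepsilon_p,\qquad G(W)\le\frac{2n^2}T+\varepsilon_2^2 .
\end{equation}
Since $K'$ is the time average of $\sum_{j\ge x}h_j$,
\[
\varepsilon_p\le\frac1T\int_0^T\!\Big(\sum_{j<x}\|P_nh_j(t)\|_p+\sum_{j\ge x}\|P_1h_j(t)\|_p\Big)dt .
\]
Expand each $h_j$ in the $d^4$ products of two generalized Pauli operators. The coefficients have modulus at most $1$. By Eq.~(\ref{twirl}) and the Leibniz rule, each summand is bounded by a fixed number of commutators of the type in (a), at distance at least $n/2-1$. Summing over $j$ gives $\E\varepsilon_p\le CT^ae^{-cn/2}$.

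Choose $T=e^{cn/(2a+2)}$. Then $\E\kappa_p\le Cn/T$ and $\E\sqrt G\le Cn/\sqrt T$. As $G\le2\sqrt G$, both (b) and (d) follow. \qed

\emph{Meaning of $G_0$.} The kernels of $\cL$ and of its transpose $\cL^{\mathsf T}$ both consist of the operators with $[H_W,Y]=P_1Y=P_nY=0$. The current is a commutator with $H_W$, so it is orthogonal to this space. On the orthogonal complement $\cL$ is invertible. Hence $G_0=-\langle J_x,\cL^{-1}J_x\rangle$ exists.

Let $U$ run over the single-site generalized Pauli operators. Use the Lindblad operators $U/d$ on site $n$, and $(U-\beta[H_W,U]/4)/d$ with $U$ on site $1$. At $\beta=0$ the two dissipators are $-P_n$ and $-P_1$. To first order in $\beta$, the left one sends the identity to $-\beta P_1H_W$, so it preserves the Gibbs state at inverse temperature $\beta$ to that order. A state proportional to $1-\beta\varphi$ is stationary to first order when $\cL^{\mathsf T}\varphi=-P_1H_W$. This is solved by $\varphi=L_x+(\cL^{\mathsf T})^{-1}J_x$. The current in that state is $-\beta\langle\varphi,J_x\rangle=\beta G_0$.

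\section{Derivation of Theorem 3}\label{app:3}

In this Appendix $\kappa=\kappa_\infty$. The first lemma treats barriers in series. It is a version of the Lieb--Robinson bounds for almost commuting terms of Refs.~\cite{Premont,HHKL}.

\begin{lem}\label{lem:series}
Let $W_1,\dots,W_m$ be intervals lying between the supports of $O_A$ and $O_B$, with at least one site between consecutive intervals. If both operators have unit norm, then
\[
\|[O_A(t),O_B]\|\le\frac{2(2t^2)^m}{(2m)!}\prod_{i=1}^m\kappa(W_i).
\]
\end{lem}

\begin{proof}
Order the intervals from $O_A$ towards $O_B$. Let $X_i=i[H,L_{x_i}+Q_i]$ be the optimal residual current for $W_i$. It is supported on $W_i$ and the two neighboring sites, so it lies on the same side of $W_{i+1}$ as $O_A$. Apply Lemma~\ref{lem:basic} to $O_A$ with $W_1$, then to $X_1$ with $W_2$, and so on. Each application contributes a factor $2\kappa(W_i)$ and two time integrals. The last normalized commutator is at most $2$, and the nested integrals give $t^{2m}/(2m)!$.
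\end{proof}

The second lemma turns a time average into a residual current.

\begin{lem}\label{lem:avg}
Let $W=\{x-R,\dots,x+R\}$ with $R\ge2$. Suppose that $\|[J_x(t),O]\|\le f$ for all $|t|\le T$ and all $O$ of unit norm supported either on sites $\ge x+R$ or on sites $\le x-R$. Then
\[
\kappa(W)\le\cI_x(T)+8(R+1)Tf .
\]
\end{lem}

\begin{proof}
For a probability measure $\nu$ on $[-T,T]$, let $Q=\int d\nu(t)\int_0^tJ_x(u)\,du$. Then
\[
i[H,L_x+Q]=\bar J:=\int J_x(t)\,d\nu(t).
\]
Let $Q'$ be the normalized partial trace of $Q$ over all sites with $|j-x|\ge R$. Applying Eq.~(\ref{twirl}) on each side gives $\|Q-Q'\|\le2Tf$.

The operator $X'=i[H,L_x+Q']$ is supported on $W$. With $E$ the normalized partial trace over the complement of $W$, we therefore have
\[
X'=EX'=E\bar J-iE[H,Q-Q'] .
\]
Terms of $H$ lying entirely outside $W$ drop out, by cyclicity of the partial trace. Each of the other $2R+2$ terms contributes at most $4Tf$. Now take the infimum over $\nu$.
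\end{proof}

\emph{Proof of (ii).} Set $b=2+\delta$ and $\alpha=1+\delta/4$, and define
\[
m=\Big\lceil\frac{2\alpha(b+4)}\delta\Big\rceil,\qquad M=\Big\lceil\frac{4m}q+\frac{32}{q^2}\Big\rceil .
\]
For a large integer $T_0\ge\max\{T_*,64\}$, let
\[
T_{k+1}=T_k^\alpha,\qquad\ell_k=(7M)^k(12T_0+3).
\]
If $T_0$ is large enough, then $\ell_k\le T_k^2$ for all $k$. Call an interval of length $\ell_k$ \emph{good} if its residual current is at most $2T_k^{-b}$. The probability of this event does not depend on the position of the interval or on the surrounding chain. We show by induction that it is at least $q/2$.

For $k=0$, place $3T_0$ single-site intervals on each side of the support of $J_0$, separated by single sites. Each has $\kappa\le2$. By Lemma~\ref{lem:series} and $(2m)!\ge(2m/e)^{2m}$, Lemma~\ref{lem:avg} applies with $T=T_0$, $R=6T_0+1$ and $f=4(e/3)^{6T_0}$. For large $T_0$, its error term is at most $T_0^{-b}$. So the interval of length $2R+1=\ell_0$ is good whenever $\cI_0(T_0)\le T_0^{-b}$, which has probability at least $q$.

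For the inductive step, place $M$ intervals of length $\ell_k$ on each side of the support of $J_0$, each followed by one spare site. This fills a radius $R=M(\ell_k+1)+1$, and $2R+1\le\ell_{k+1}$. Work in a chain that is longer than this and satisfies the hypothesis at time $T_{k+1}$.

The intervals on one side depend on disjoint sets of terms. The number of good ones is thus binomial, with mean at least $Mq/2\ge2m$. By Chebyshev's inequality, it is smaller than $m$ with probability at most $8/(Mq)\le q/4$. A union bound shows that, with probability at least $q/2$, we have $\cI_0(T_{k+1})\le T_{k+1}^{-b}$ and at least $m$ good intervals on each side.

On this event, a good interval satisfies $2t^2\kappa\le4T_k^{-\delta/2}$ for $|t|\le T_{k+1}$. Since $\|J_0\|\le2$ and $4^m/(2m)!\le2$, Lemma~\ref{lem:series} allows us to take
\[
f=8T_k^{-m\delta/2}\le8T_{k+1}^{-b-4}
\]
in Lemma~\ref{lem:avg}. The error term there is at most $64T_{k+1}^{-b-1}\le T_{k+1}^{-b}$. As $\kappa$ does not increase under enlargement, an interval of length $\ell_{k+1}$ is good with probability at least $q/2$. This closes the induction.

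Put $\theta=\log\alpha/\log(7M)$. Both $\alpha$ and $M$ grow linearly in $\delta$, so $\theta\to1$ as $\delta\to\infty$. If $\ell_k\le|W|<\ell_{k+1}$, then $\log T_k\ge c|W|^\theta$. This proves the first claim of (ii).

For the second claim, let $n=|W|$ be large, and divide $W$ into separated intervals of length $\ell=\lceil n^{1/(1+\theta)}\rceil$. There are at least $cn/\ell$ of them, and their residual currents are independent. Hence
\[
\E\kappa(W)\le2e^{-c\ell^\theta}+2(1-q/2)^{cn/\ell},
\]
as required. \qed

\emph{Proof of (i).} Extend the chain by zero terms, and run the same induction around every site, with $q=1$. At each scale all intervals are good. Hence $\kappa(W)\le C\exp(-c|W|^\theta)$, and Eq.~(\ref{main1}) applies. \qed

\emph{When the hypothesis of (ii) holds.} Assume limited level attraction~\cite{Imbrie}: for some $C_0>1$ and $\gamma>0$, the smallest level spacing of $H_I$ is below $g$ with probability at most $C_0^{|I|}g^\gamma$. Assume also that $\Prob(\kappa(W)\le e^{-c|W|})\to1$, with $c>48\gamma^{-1}\log C_0$.

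Take $I=\{-n,\dots,n\}$ with $n=\lfloor\gamma\log T/(8\log C_0)\rfloor$. With probability tending to one, all level spacings of $H_I$ are at least $T^{-1/2}$. Let $\nu$ be the law of a sum of $k$ independent uniform variables on $[-T/k,T/k]$. Its Fourier transform is at most $(k/\sqrt T)^k$ in modulus at frequencies $|\omega|\ge T^{-1/2}$. The diagonal elements of $J_0$ in the eigenbasis of $H_I$ vanish. So the $\nu$-average of $J_0$ under $H_I$ has norm at most $2d^{|I|/2}(k/\sqrt T)^k$, which is $o(T^{-3})$ for a large fixed $k$.

By Duhamel's formula and Eq.~(\ref{main1}), replacing $H_I$ with the Hamiltonian of any longer chain changes this average by at most $CT^3e^{-cn}=o(T^{-3})$, again with probability tending to one. The hypothesis of (ii) therefore holds with $\delta=1$.

\end{document}
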